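\documentclass[prd,eqsecnum,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A parameterization of black hole orbits that makes adiabatic inspiral smooth at the last stable orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equations for adiabatic inspiral into a Kerr black hole are singular at the last stable orbit (LSO) when written in terms of semi-latus rectum $p$, eccentricity $e$, and inclination cosine $x$. Evolving the integrals of motion $(E,L_z,Q)$ avoids a divergent Jacobian, but leaves an inverse logarithm in the backreaction data. We give parameters $(\rho,y,x)$, known in closed form from $(E,L_z,Q)$, that remove both singularities. For every subextremal spin, we prove that they map the stable and marginally stable bound orbits onto a fixed box, with the LSO as one face. For nonpolar orbits, we then prove that the orbital frequencies and the Teukolsky fluxes are infinitely differentiable up to the LSO, including the edge where the eccentricity vanishes. The flux result holds for any finite set of multipoles and any smooth frequency window avoiding zero frequency and the superradiant threshold, with all radial and polar harmonics in the window summed. After an explicit change of time variable, the inspiral equations are smooth as well. Cubic splines on a uniform grid in the new parameters converge at fourth order up to the LSO, whereas on a uniform grid in $p$ they generically converge no faster than logarithmically.
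\end{abstract}

\maketitle

\section{Introduction: Adiabatic inspiral and the last stable orbit}

At leading order in the mass ratio, a small body spiraling into a Kerr black hole drifts through a family of geodesics at a rate set by orbit-averaged radiation reaction \cite{hughes2021}. Fast waveform models tabulate this rate and interpolate it \cite{few}, and the interpolation is one of their sources of systematic error \cite{khalvati}. How well a table can be interpolated depends on the parameters that label the geodesics.

One choice is the energy $E$, axial angular momentum $L_z$, and Carter constant $Q$. Another is $(p,e,x)$, where the apoapsis and periapsis are $r_1=p/(1-e)$ and $r_2=p/(1+e)$, and $x={\rm sgn}(L_z)\sin\theta_{\rm min}$. The Jacobian between these choices is singular at the last stable orbit (LSO), where $r_2$ meets a third root $r_3$ of the radial potential. Hughes \cite{hughes2024} gave closed-form expressions for the roots, and hence for $(p,e,x)$, as functions of $(E,L_z,Q)$. With them one can evolve the integrals of motion without using the Jacobian.

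A second singularity survives this change. To see it, consider a Schwarzschild black hole (we set $G=c=M=1$) and define
\begin{equation}
\delta=\frac{p-6-2e}{p-6+2e}\;,\qquad \rho^2=\frac{p-6+2e}{p-4}\;.
\label{eq:schw}
\end{equation}
As $\delta\to0$ the radial period grows like $\rho^{-1}\ln(1/\delta)$, and the extra time is spent whirling at periapsis \cite{ckp,gk}. An orbit average therefore differs from its whirl value by a term of order $1/\ln(1/\delta)$. Since $E$ and $L_z$ are analytic in $\delta$, such a term has unbounded slope in either parameterization. In addition, $\delta$ has no limit at $(p,e)=(6,0)$, so expansions about the LSO at fixed $e$ fail as $e\to0$.

We address both problems, for generic Kerr orbits, by using $x$ together with
\begin{equation}
\rho=\sqrt{1-\frac{r_3}{r_1}}\;,\qquad
y=\frac{1}{1-\ln\delta}\;,\qquad{\rm where}\qquad
\delta=\frac{r_1(r_2-r_3)}{r_2(r_1-r_3)}\;.
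\label{eq:new}
\end{equation}
We establish three results. First, these are global parameters, and they fill the box
\begin{equation}
0\le\rho<1\;,\qquad 0\le y\le1\;,\qquad -1\le x\le1\;.
\label{eq:box}
\end{equation}
Spherical orbits ($e=0$) form the face $y=1$, and the LSO is the face $y=0$. The innermost stable spherical orbit (ISSO) at each $x$ is opened out into the segment $\rho=0$. Second, for $x\neq0$, the frequencies and band-limited Teukolsky fluxes are smooth on this box. Here and below, ``smooth'' means $C^\infty$ up to and including the faces that belong to the box. Third, the inspiral equations become a smooth system after a change of time variable.

The inverse logarithm has been used before. Osburn, Warburton, and Evans \cite{owe} and Skoup\'y and Lukes-Gerakopoulos \cite{slg} stretched their grids this way, for Schwarzschild and equatorial Kerr orbits respectively, and our $y$ builds on that idea. Lhost and Comp\`ere \cite{lc} derived the leading and first subleading behavior of Schwarzschild inspiral near the LSO. They assumed a differentiable self force, and their expansion does not hold as $e\to0$. Recent work treats the logarithmic growth of the radiated energy in near-critical scattering \cite{barack1}, and the transition to plunge for eccentric equatorial Kerr orbits \cite{barack2}. The region of bound orbits and its boundary are described in Refs.\ \cite{sw,cll,rs,ngteo}. What we add is the global parameterization (\ref{eq:new}) and a proof of regularity to all orders. The proof covers inclined orbits, is uniform as $e\to0$, and starts from the Teukolsky amplitudes, with no assumption about the self force.

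Section \ref{sec:geods} collects the facts we need about geodesics. We convert parameters for equatorial orbits in Sec.\ \ref{sec:eq} and for generic orbits in Sec.\ \ref{sec:gen}. Section \ref{sec:flux} proves that the backreaction data are smooth. Section \ref{sec:compare} derives the inspiral equations and compares them with the earlier formulations, and Sec.\ \ref{sec:conc} discusses what remains open.

\section{Properties of stable and marginally stable Kerr geodesics}
\label{sec:geods}

Take spin $0\le a<1$, and let $\Delta=r^2-2r+a^2$, with zeros $r_\pm=1\pm\sqrt{1-a^2}$. In Mino time $\lambda$ \cite{mino,fh}, the radial motion obeys $(dr/d\lambda)^2=R(r)$, where
\begin{equation}
R=P^2-\Delta(r^2+K)=-\beta r^4+2r^3-Nr^2+2Kr-a^2Q\;,
\label{eq:R}
\end{equation}
\begin{equation}
P=E(r^2+a^2)-aL_z\;,\quad K=Q+(L_z-aE)^2\;,\quad \beta=1-E^2\;,\quad N=L_z^2+Q+a^2\beta\;.
\end{equation}
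Time and azimuth obey separated equations, $dt/d\lambda=T_r(r)+T_\theta(\theta)$ and $d\phi/d\lambda=\Phi_r(r)+\Phi_\theta(\theta)$.

Let $\cS$ be the set of $(E,L_z,Q)$ with $0<E<1$ and $Q\ge0$ for which $R$ has three zeros $r_1\ge r_2\ge r_3\ge r_+$, counted with multiplicity. These are the stable and marginally stable bound orbits. Since $R<0$ for $r<0$ and $R>0$ on $(r_-,r_+)$, the fourth zero satisfies $0\le r_4\le r_-$. The elementary symmetric functions $\epsilon_j$ of the four zeros obey
\begin{equation}
\beta\epsilon_1=2\;,\qquad\beta\epsilon_2=N\;,\qquad\beta\epsilon_3=2K\;,\qquad\beta\epsilon_4=a^2Q\;.
\end{equation}
Because $r_{1,2,3}>1$, we have $\epsilon_2>\epsilon_1$, and so $N>2$.

The inclination formula of Ref.\ \cite{hughes2024} can be written $x=L_z/\Lambda$, where $\Lambda>0$ and
\begin{equation}
2\Lambda^2=N-2a^2\beta+\sqrt{(N-2a^2\beta)^2+4a^2\beta L_z^2}\;.
\end{equation}
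Equivalently,
\begin{equation}
L_z=x\Lambda\;,\qquad Q=(1-x^2)(\Lambda^2+a^2\beta)\;.
\label{eq:LQ}
\end{equation}
We have $\Lambda^2\ge N-2a^2\beta>2E^2$, so $\Lambda$ and $x$ are analytic on $\cS$. Define
\begin{equation}
\alpha=ax\;,\qquad w=a^2(1-x^2)\;,\qquad \kappa=\Lambda-\alpha E>0\;,\qquad\Sigma=r^2+w\;.
\end{equation}
Substitution gives
\begin{equation}
P=E\Sigma-\alpha\kappa\;,\quad K=\kappa^2+w\;,\quad N-2w\beta=\kappa^2+\alpha^2+2\alpha E\kappa\;,\quad a^2Q=w(N-w\beta)\;.
\label{eq:ids}
\end{equation}
Three inequalities hold throughout $\cS$:

\begin{itemize}
\item {\it Signs at periapsis.} Put
\begin{equation}
h(r)=\frac{P}{r^2+K}=E-\frac{\kappa(\alpha+E\kappa)}{r^2+K}\;,
\end{equation}
so that $R/(r^2+K)^2=h^2-\Delta/(r^2+K)$. The derivative of $\Delta/(r^2+K)$ has the sign of $r(r-a^2)+K(r-1)$, which is positive for $r>1$. Since $R(r_2)=0$ and $R'(r_2)\ge0$, we get $hh'>0$ at $r_2$. If $\alpha+E\kappa\le0$, we would instead have $h>0$ and $h'\le0$. Hence
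\begin{equation}
\alpha+E\kappa>0\;,\qquad h(r)>0\quad{\rm for}\quad r\ge r_2\;.
\label{eq:signs}
\end{equation}
In particular $r_2>r_+$, and the orbit is future directed, with $dt/d\lambda>0$.

\item {\it A lower bound on $E$.} The last relation in Eq.\ (\ref{eq:ids}) reads $r_1r_2r_3r_4=w(\epsilon_2-w)$. Using $w<1<(r_1r_2+r_1r_3+r_2r_3)/3$, we find $r_4\ge(2w/3)\sum_{i\le3}r_i^{-1}$. Thus $\epsilon_1\ge\sum_{i\le3}[r_i+2w/(3r_i)]>3+2w$, and
\begin{equation}
E^2>\frac{1+2w}{3+2w}\ge\max\left(\frac13,\frac{w}{1+w}\right)\;.
\label{eq:Ebound}
\end{equation}

\item {\it An upper bound on $r_3$.} From $N>2$ we get $K\le(\sqrt N+1)^2<3N$. Then $r_1r_2r_3\le\epsilon_3<6\epsilon_2\le36r_1r_2$, so
\begin{equation}
r_3<36\;.
\label{eq:r3bound}
\end{equation}
\end{itemize}

\section{The new parameters for equatorial orbits}
\label{sec:eq}

To go from $(E,L_z,Q)$ to $(\rho,y)$, insert the closed-form roots of Ref.\ \cite{hughes2024} into Eq.\ (\ref{eq:new}). For the other direction, write $u=1/r$, $u_i=1/r_i$, and
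\begin{equation}
\delta=\exp(1-1/y)\;,\qquad\mu=1-\delta\;,\qquad
\xi_1\equiv\frac{u_1}{u_3}=1-\rho^2\;,\qquad \xi_2\equiv\frac{u_2}{u_3}=1-\rho^2\delta\;.
\label{eq:xi}
\end{equation}
The function $\delta(y)$ is smooth on $[0,1]$, and it vanishes with all its derivatives at $y=0$. At any inclination,
\begin{equation}
e=\frac{\xi_2-\xi_1}{\xi_1+\xi_2}\;,\qquad p=\frac{2r_3}{\xi_1+\xi_2}\;,
\label{eq:pe}
\end{equation}
so only the scale $r_3$ remains to be found.

Let $\sigma_j$ be the elementary symmetric functions of $(u_1,u_2,u_3)=(\xi_1,\xi_2,1)/r_3$. Equatorial orbits have $w=r_4=0$ and $u^4R=2K\prod_{i\le3}(u-u_i)$. Matching coefficients gives
\begin{equation}
\kappa^2=1/\sigma_2\;,\qquad\beta=2\sigma_3/\sigma_2\;,\qquad N=2\sigma_1/\sigma_2\;.
\end{equation}
The third relation in Eq.\ (\ref{eq:ids}) then becomes one equation for $r_3$:
\begin{equation}
2\sigma_1=1+a^2\sigma_2+2\alpha\sqrt{\sigma_2-2\sigma_3}\;.
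\end{equation}
For $a=0$ this derivation applies at every $x$, and there is exactly one solution,
\begin{equation}
r_3=2(1+\xi_1+\xi_2)\;.
\label{eq:a0}
\end{equation}
It has $r_3>2$ and $\epsilon_1>6$, so it lies in $\cS$. Equations (\ref{eq:pe}) and (\ref{eq:a0}) reproduce Eq.\ (\ref{eq:schw}).

\section{The new parameters for generic orbits}
\label{sec:gen}

In general we have
\begin{equation}
U(u)\equiv u^4R(1/u)=c\,(1-r_4u)(u-u_1)(u-u_2)(u-u_3)\;,
\label{eq:U}
\end{equation}
with $c=\beta r_1r_2r_3>0$. Matching coefficients and using $a^2Q=w(N-w\beta)$ gives
\begin{equation}
r_4=\frac{w(\sigma_1-w\sigma_3)}{1-w\sigma_2}\;,\quad
c=\frac{2}{\sigma_2+r_4\sigma_3}\;,\quad
E^2=1-c\sigma_3\;,\quad
\kappa^2=\frac c2(1+r_4\sigma_1)-w\;.
\label{eq:forward}
\end{equation}
The first denominator is positive: for $w>0$ the numerator is positive, and $r_4\ge0$. The scale $r_3$ is fixed by
\begin{equation}
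c\,(\sigma_1+r_4\sigma_2-2w\sigma_3)=\kappa^2+\alpha^2+2\alpha E\kappa\;,
\label{eq:scale}
\end{equation}
and Eq.\ (\ref{eq:LQ}) then gives $L_z$ and $Q$. We now show that there is always exactly one physical solution.

\medskip
\noindent{\bf Result 1.} {\it For $0\le a<1$, the map $(E,L_z,Q)\mapsto(\xi_1,\xi_2,x)$ is a bijection from $\cS$ onto $\{0<\xi_1\le\xi_2\le1\}\times[-1,1]$. The quantities $E$, $L_z$, $Q$, and $r_1,\ldots,r_4$ are analytic functions of $(a,\xi_1,\xi_2,x)$, including where roots coincide. They are therefore smooth on the box (\ref{eq:box}).}
\medskip

\subsection{The Jacobian does not vanish}

Fix $(a,\xi_1,\xi_2,x)$ and let $\Pi(r)=\prod_{i\le3}(r-r_i)$. The condition that $R$ leave no remainder on division by $\Pi$ is a set of three analytic equations for $(E,\kappa,\ln r_3)$. After the rescaling $r\to r_3r$, the divisor no longer depends on these unknowns. Up to a nonzero factor, the Jacobian is thus the determinant of the remainders of $\partial_ER$, $\partial_\kappa R$, and $rR'$.

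We have $\partial_ER=2P\Sigma$, $\partial_\kappa R=-2(\alpha P+\kappa\Delta)$, and $R=-\beta(r-r_4)\Pi$. Equation (\ref{eq:ids}) also gives
\begin{equation}
(r^2+K)(\alpha P+\kappa\Delta)=(\alpha+E\kappa)P\Sigma-\kappa R\;.
\end{equation}
Since $r^2+K$ is invertible modulo $\Pi$, it follows that
\begin{equation}
\partial_ER\equiv2h\Sigma\,(r^2+K)\;,\quad
\partial_\kappa R\equiv-2(\alpha+E\kappa)h\Sigma\;,\quad
rR'\equiv-\beta r(r-r_4)\Pi'\pmod\Pi\;.
\label{eq:mod}
\end{equation}
For distinct $r_i$, the determinant of the remainders is the determinant of the values at the $r_i$, divided by the Vandermonde determinant. Expanding along the third column gives $\pm4\beta(\alpha+E\kappa)W$, where
\begin{equation}
W=\sum_{(i,j,k)\ {\rm cyclic}}r_i(r_i-r_4)(r_j+r_k)\,h_jh_k\Sigma_j\Sigma_k
\end{equation}
and a subscript denotes evaluation at that root. This computation holds for the right-hand sides of Eq.\ (\ref{eq:mod}) with the zeros of $\Pi$ treated as free variables. By continuity it also holds when they coincide.

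By Eq.\ (\ref{eq:signs}), $h_1$ and $h_2$ are positive, so $W>0$ if $h_3\ge0$. Suppose then that $h_3<0$. Put $d=\sqrt\Delta$ and $s=\sqrt{r^2+K}$, so that $|P|=ds$ and $|h|=d/s$ at each root. Then $W$ has the sign of
\begin{equation}
f_3(r_1+r_2)-f_1(r_2+r_3)-f_2(r_1+r_3)\;,\qquad
f(r)=\frac{rs}{\Sigma}\cdot\frac{r-r_4}{d}\;.
\label{eq:f}
\end{equation}
Since $2r_3\le r_1+r_2$, it suffices to prove $f_i<f_3/2$ for $i=1,2$. We treat the two factors of $f$ in turn.

The derivative of $rs/\Sigma$ has the sign of $w\Sigma-\kappa^2(r^2-w)$. The assumption $h_3<0$ means $\alpha\kappa>E\Sigma_3$. With $r_3>1>a$ and Eq.\ (\ref{eq:Ebound}), this yields
\begin{equation}
\kappa^2(r_3^2-w)>\kappa^2\alpha^2>E^2\Sigma_3^2>w\Sigma_3\;.
\end{equation}
The ratio $\Sigma/(r^2-w)$ does not increase with $r$, so $rs/\Sigma$ decreases for all $r\ge r_3$.

For the second factor, let $X=Er_3/s_3$. Outside the horizon $d'\ge1$, so $r_i-r_3\le d_i-d_3$. Therefore
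\begin{equation}
d_is_i+d_3s_3=P_i-P_3=E(r_i^2-r_3^2)\le E(r_i+r_3)(d_i-d_3)\;.
\end{equation}
Because $s_i>Er_i$, this implies $d_3(s_3+Er_3)<Er_3d_i$, that is,
\begin{equation}
\frac{d_3}{d_i}<\frac{X}{1+X}\;.
\label{eq:ineq1}
\end{equation}
Next, $P_4<P_3<0$ gives $d_4s_4-d_3s_3=E(r_3^2-r_4^2)$. Since $s_4\le s_3$, we get $d_4\ge d_3+X(r_3-r_4)$. Also $d\le|r-1|$, so $r_3-r_4\ge d_3+d_4$. Together these give
\begin{equation}
\frac{d_3}{r_3-r_4}\le\frac{1-X}{2}\;.
\label{eq:ineq2}
\end{equation}
Using $r_i-r_3\le d_i-d_3$ again, followed by Eqs.\ (\ref{eq:ineq2}) and (\ref{eq:ineq1}),
\begin{equation}
\frac{(r_i-r_4)/d_i}{(r_3-r_4)/d_3}\le\frac{d_3}{d_i}+\left(1-\frac{d_3}{d_i}\right)\frac{d_3}{r_3-r_4}
\le\frac{1-X}{2}+\frac{1+X}{2}\,\frac{d_3}{d_i}<\frac12\;.
\end{equation}
Hence $W>0$ everywhere on $\cS$.

\subsection{The mapping is global}

Include $a$ among the variables on both sides of the map. Near any orbit, the implicit function theorem gives a unique analytic solution $(E,\kappa,r_3)$. For nearby points of the target set this solution stays in $\cS$. Indeed, $0<E<1$ and $\Lambda>0$ are open conditions, $Q\ge0$ follows from Eq.\ (\ref{eq:LQ}), and $r_3$ cannot enter $(r_-,r_+)$, where $R>0$. The map is therefore a local homeomorphism.

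It is also proper. Over a compact subset of the target, Eq.\ (\ref{eq:r3bound}) bounds all four roots. This bounds $N$, and hence $L_z$ and $Q$, and keeps $E$ away from $1$. Equation (\ref{eq:Ebound}) keeps $E$ away from $0$. The other conditions defining $\cS$ are closed.

A proper local homeomorphism into this connected set is a covering with a constant number of sheets. By Eq.\ (\ref{eq:a0}) that number is one. This proves Result 1.

One consequence will be useful later. Vary $\xi_2$ at fixed $(a,e,x)$, and suppose that $p$ is stationary at some point. Then $r_1$ and $r_2$ are stationary, so the variation of $R$ is divisible by $(r-r_1)(r-r_2)$. By Eqs.\ (\ref{eq:mod}) and (\ref{eq:signs}), $E$ and $\kappa$ must be stationary, and so is $R$. Since $r_3\ne r_4$, the root $r_3$ is stationary too, which contradicts $r_3=\xi_2r_2$. Thus $p$ falls with nonzero slope from infinity at $\xi_2\to0$ to $p_{\rm LSO}(a,e,x)$ at $\xi_2=1$, and
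\begin{equation}
p-p_{\rm LSO}=\rho^2\delta\times(\hbox{a positive analytic function of }\xi_1,\xi_2,x)\;.
\label{eq:plso}
\end{equation}

\section{Backreaction data in the new parameters}
\label{sec:flux}

From now on $x\ne0$, and all bounds are uniform on compact sets of parameters. Angle brackets denote the average over the Mino phases $q_r$ and $q_\theta$, which advance at rates $\Upsilon_r$ and $\Upsilon_\theta$. We write $t=\Gamma\lambda+\hat t$ and $\phi=\Upsilon_\phi\lambda+\hat\phi$, with $\hat t$ and $\hat\phi$ periodic in the phases. The Teukolsky amplitudes at infinity and at the horizon both have the form \cite{dh,hughes2021}
\begin{equation}
Z_{lmkn}=\frac1\Gamma\left\langle S_{lm}(\omega)\,e^{i(\omega\hat t-m\hat\phi+kq_\theta+nq_r)}\right\rangle\;,\qquad
\omega=\omega_{mkn}=\frac{m\Upsilon_\phi+k\Upsilon_\theta+n\Upsilon_r}{\Gamma}\;.
\label{eq:Z}
\end{equation}
The function $S_{lm}$ is quadratic in the four-velocity. Its coefficients are built from homogeneous Teukolsky solutions divided by their Wronskian, which does not vanish at real nonzero frequency \cite{ampw}. The only property we use is that $S_{lm}$ is smooth in $(r,\theta,dr/d\lambda,d\theta/d\lambda,E,L_z,\omega)$ outside the horizon, off the axis, and for real $\omega\ne0,m\Omega_H$. Here $\Omega_H$ is the horizon's angular velocity.

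Away from resonances, the averaged rates of change of $E$, $L_z$, and the radial action $J_r$ are \cite{sago,isoyama}
\begin{equation}
(\dot E,\dot L_z,\dot J_r)=-\sum_{\infty,H}\sum_{lm}\sum_{kn}(\omega,m,n)\,b_{lm}(\omega)\,|Z_{lmkn}|^2\;.
\label{eq:rates}
\end{equation}
A dot denotes $d/dt$. The weights $b_{lm}$ are known and are smooth at the frequencies above; at infinity $b_{lm}\propto\omega^{-3}$. As is usual in adiabatic models, we use Eq.\ (\ref{eq:rates}) for all orbits. Let $\dot R$ be the rate of change of $R$ at fixed $r$. Then $\dot K$, and with it $\dot Q$, follows from Eq.\ (5) of Ref.\ \cite{isoyama}, which we write as
\begin{equation}
\langle g\rangle=2\Upsilon_r\dot J_r\;,\qquad
g(u)\equiv\frac{\dot R}{\Delta}=\frac{2P}{\Delta}\left[(r^2+a^2)\dot E-a\dot L_z\right]-\dot K\;.
\label{eq:Kdot}
\end{equation}

We call the rates {\it band limited} if finitely many $(l,m)$ are kept and each $b_{lm}$ is multiplied by a smooth window whose compact support avoids $0$ and $m\Omega_H$. The window may be arbitrarily wide and the two gaps arbitrarily narrow. We do not truncate $k$ or $n$. This matters because $\Upsilon_r\to0$ at the LSO, so the number of radial harmonics in any frequency interval diverges.

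\medskip
\noindent{\bf Result 2.} {\it On the part of the box (\ref{eq:box}) with $x\ne0$, the functions $\Gamma$, $\Upsilon_\theta$, $\Upsilon_\phi$, and $\Upsilon_r/(\rho y)$ are smooth. For band-limited rates, $\dot E$, $\dot L_z$, $\dot Q$, and $g(u_2)/(\rho^2\mu y)$ are also smooth.}
\medskip

To prove this, we turn each sum over harmonics into an integral along the orbit, and then show that such integrals are smooth.

\subsection{Summing the harmonics}

Let $B(\omega)$ be smooth and supported in the window. Let $\tilde Z$ be the amplitude (\ref{eq:Z}) formed from another function $\tilde S$. Then
\begin{equation}
\sum_{kn}B\,\tilde Z\,Z^*=\frac1\Gamma\left\langle\int d\lambda'\,\mathcal K\right\rangle\;,\qquad
\mathcal K=\int\frac{d\omega}{2\pi}\,B(\omega)\,\tilde S(\lambda';\omega)\,S^*(\lambda;\omega)\,e^{i\omega(t'-t)-im(\phi'-\phi)}\;,
\label{eq:WK}
\end{equation}
where primes label a second point on the same orbit. This is the Wiener--Khinchin relation. To verify it, expand $Se^{i(\omega\hat t-m\hat\phi)}$ and $\tilde Se^{i(\omega\hat t-m\hat\phi)}$ in Fourier series in the phases. The average selects equal harmonics, and the $\lambda'$ integral gives a Dirac delta function of $\Gamma(\omega-\omega_{mkn})$.

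The kernel $\mathcal K$ is the Fourier transform of a smooth, compactly supported function. It therefore decays faster than any power of $|t'-t|$, as do its derivatives with respect to all of its arguments.

For $\dot E$ and $\dot L_z$ we take $\tilde S=S$. For $\Upsilon_r\dot J_r$, integration by parts in $q_r$ shows that $n\Upsilon_rZ$ is the amplitude formed from
\begin{equation}
\tilde S=i\left[\frac{dr}{d\lambda}\frac{\partial S}{\partial r}+\frac{d^2r}{d\lambda^2}\frac{\partial S}{\partial(dr/d\lambda)}\right]
-\Bigl[\omega\bigl(T_r-\langle T_r\rangle\bigr)-m\bigl(\Phi_r-\langle\Phi_r\rangle\bigr)\Bigr]S\;.
\label{eq:Stilde}
\end{equation}

\subsection{Averaging near the last stable orbit}

The polar motion is regular. With $z=\cos\theta$ and $z_0^2=1-x^2$, it obeys
\begin{equation}
(dz/d\lambda)^2=(z_0^2-z^2)\left[\Lambda^2+a^2\beta(1-z^2)\right]\;.
\end{equation}
The second factor is positive, so $z/z_0$ is smooth in $q_\theta$ and the parameters, and $\Upsilon_\theta$ is smooth. Near $x=\pm1$ we use the signed quantity $z_0$ as the parameter. Averages over $q_\theta$ are even in $z_0$, and a smooth even function of $z_0$ is a smooth function of $z_0^2$ \cite{whitney}, hence of $x$.

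The radial equation is $(du/d\lambda)^2=U$. Since $u_2-u_1=\rho^2\mu u_3$ and $u_3-u_1=\rho^2u_3$, it is solved by
\begin{equation}
u=u_2-\rho^2\mu u_3\,C(v)\;,\quad C={\rm cn}^2(v|\mu)\;,\quad
\frac{dv}{d\lambda}=\rho\,\gamma(u)\;,\quad\gamma=\frac12\sqrt{cu_3(1-r_4u)}>0\;.
\label{eq:radial}
\end{equation}
The period of $C$ is $2\EK$, where $\EK=\EK(\mu)$ is the complete elliptic integral of the first kind. An overbar will denote the average over $|v|\le\EK$. The combination $\EK(\mu)+\pi^{-1}\EK(\delta)\ln\delta$ is analytic at $\delta=0$. Hence $y\EK$ is smooth and positive on $[0,1]$, and equals $1/2$ at $y=0$.

We need a bound on $C$ that survives differentiation with respect to $y$. Let $D(v)$ be the distance from $v$ to the nearest multiple of $2\EK$. For each derivative $\partial$ of any order in $(v,y)$, there are constants $A$ and $n_0$, independent of $y$, such that
\begin{equation}
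|\partial C|\le A\,(1+|v|)^{n_0}e^{-D(v)}\;.
\label{eq:Cbound}
\end{equation}
When $y$ is bounded away from zero, this follows from periodicity. For small $y$ we use the classical series
\begin{equation}
{\rm cn}(v|\mu)=\frac{\pi}{2\sqrt\mu\,\EK(\delta)}\sum_{j=-\infty}^\infty(-1)^j\,{\rm sech}\,\frac{\pi(v-2j\EK)}{2\EK(\delta)}\;,
\end{equation}
in which $\pi/[2\EK(\delta)]\to1$. Differentiating the $j$th term produces powers of $|v|$ and, for $j\ne0$, of $|j|/y$. The latter is at most a constant times $|v|+|v-2j\EK|$. Powers of $|v-2j\EK|$ can be absorbed by lowering the exponential decay rate to $1/2$. Summing over $j$ and applying the product rule to ${\rm cn}^2$ gives Eq.\ (\ref{eq:Cbound}).

Now label the second point in Eq.\ (\ref{eq:WK}) by $v'=v+\rho\zeta$. Then $d\lambda'=d\zeta/\gamma(u')$, which contains no inverse power of $\rho$. This is what makes the argument uniform at the ISSO. The lags $q_\theta'-q_\theta$, $\phi'-\phi$, and $t'-t$ are integrals of smooth functions of $u$ and $q_\theta$ over $[0,\zeta]$. Also $|t'-t|\ge{\rm const}\times|\zeta|$, because $dt/d\lambda>0$.

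\medskip
\noindent{\bf Averaging lemma.} {\it Let $F$ be a smooth function of the parameters, of $q_\theta$, of the three lags, and of $C$, $\partial_vC$, $\partial_v^2C$ at $v$ and $v'$. Suppose it is periodic in the angles and decays, with all its derivatives, faster than any power of $|t'-t|$. Let $F_0$ be obtained by setting $C\equiv0$ everywhere, including in the lags. Then $\int d\zeta\,F_0$ is smooth, and}
\begin{equation}
\overline{\int d\zeta\,F}=\int d\zeta\,F_0+y\times({\rm smooth})\;.
\label{eq:lemma}
\end{equation}
{\it The same holds, without the $\zeta$ integral, for a smooth function of $C(v)$ and the parameters.}
\medskip

The function $F_0$ does not depend on $v$, and it decays rapidly in $\zeta$ with all its derivatives. This gives the first claim.

For the second, replace $C$ by $\nu C$ with $0\le\nu\le1$, and write $F-F_0=\int_0^1d\nu\,\partial_\nu F$. The deformed $u$ stays in $[u_1,u_2]$, so the lower bound on $|t'-t|$ persists. Every term in any derivative of $\partial_\nu F$ contains a factor of $C$, or of a derivative of $C$, at a point between $v$ and $v'$. By Eq.\ (\ref{eq:Cbound}), each derivative of $F-F_0$ is therefore bounded by
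\begin{equation}
A_n\,(1+|\zeta|)^{-n}\,(1+|v|)^{n_1}\max_{|v''-v|\le|\zeta|}e^{-D(v'')}
\end{equation}
for every $n$, with $n_1$ independent of $n$. Take $|v|\le\EK$. If $|\zeta|\le|v|/2$, the last factor is at most $e^{-|v|/2}$. Otherwise the decay in $\zeta$ supplies decay in $v$. So all derivatives of $F-F_0$ fall faster than any power of $|v|+|\zeta|$, uniformly in $y$.

It follows that $\int_{-\EK}^{\EK}dv\int d\zeta\,(F-F_0)$ has bounded derivatives of every order. The terms that come from differentiating the limits are powers of $1/y$ times quantities that fall faster than any power of $\EK$. The integral thus extends smoothly to $y=0$. Dividing by $2\EK$ gives Eq.\ (\ref{eq:lemma}). Setting $\zeta=0$ in the same argument proves the last claim.

\subsection{Smoothness of the rates}

A radial Mino average is $\langle f\rangle=\overline{f/\gamma}\big/\overline{1/\gamma}$, and $\Upsilon_r=\pi\rho/(\EK\,\overline{1/\gamma})$. The lemma therefore gives the statements about frequencies in Result 2. With $f[u,u_2]$ denoting a divided difference, it also gives
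\begin{equation}
f(u_2)-\langle f\rangle=\rho^2\mu u_3\bigl\langle C\,f[u,u_2]\bigr\rangle=\rho^2\mu y\times({\rm smooth})
\label{eq:onepoint}
\end{equation}
for any smooth $f(u)$. Applying the lemma to $F=\mathcal K/[\gamma(u)\gamma(u')]$, and averaging over $q_\theta$, shows that $\dot E$ and $\dot L_z$ are smooth.

By Eqs.\ (\ref{eq:radial}) and (\ref{eq:onepoint}), the function (\ref{eq:Stilde}) is $\rho^2\mu$ times a sum of smooth terms. Each of these contains a factor $C$, $\partial_vC$, $\partial_v^2C$, or $y$. After dividing by $\rho^2\mu$, the corresponding $F_0$ is proportional to $y$, so
\begin{equation}
\Upsilon_r\dot J_r=\rho^2\mu y\times({\rm smooth})\;.
\label{eq:Jr}
\end{equation}
Equation (\ref{eq:Kdot}) now shows that $\dot K$ and $\dot Q$ are smooth. Finally,
\begin{equation}
g(u_2)=2\Upsilon_r\dot J_r+\rho^2\mu u_3\bigl\langle C\,g[u,u_2]\bigr\rangle=\rho^2\mu y\times({\rm smooth})\;,
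\label{eq:g2}
\end{equation}
which completes the proof of Result 2.

On the faces $\rho=0$ and $\mu=0$ we can say more. There $u$ is constant. The ratio $\tilde S/(\rho^2\mu)$ is linear in $C-\overline C$, $\partial_vC$, and $\partial_v^2C$, and nothing else in $\mathcal K$ depends on $v$. The average over $v$ therefore vanishes, so $\Upsilon_r\dot J_r/(\rho^2\mu)=0$. On these faces, then,
\begin{equation}
\frac{g(u_2)}{\rho^2\mu}=u_3\,g'(u_2)\,\overline C\;,\qquad\overline C=\frac{\EE/\EK-\delta}{\mu}\;,
\label{eq:faces}
\end{equation}
where $\EE=\EE(\mu)$ is the complete elliptic integral of the second kind.

\section{Comparing formulations of adiabatic inspiral}
\label{sec:compare}

\subsection{Inspiral in the new parameters}

We continue to use band-limited rates. Define
\begin{equation}
G(u)=\frac{u^4\dot R(1/u)}{c\,u_3^3(1-r_4u)}\;,\quad
\cN=\frac{G(u_2)}{\rho^2\mu y}\;,\quad
\cG_1=u_3G[u_1,u_2]\;,\quad\cG_3=u_3G[u_2,u_3]\;.
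\end{equation}
By Results 1 and 2, the last three functions are smooth. So is $\dot x$, because $x$ is analytic in $(E,L_z,Q)$. Differentiating $U(u_i)=0$ gives $\dot u_i=-u_3^3G(u_i)/\prod_{j\ne i}(u_i-u_j)$, where $i,j\le3$. Inserting $G(u_1)=\rho^2\mu(y\cN-\cG_1)$ and $G(u_3)=\rho^2(\mu y\cN+\delta\cG_3)$, we find
\begin{equation}
\frac{\rho^2\dot u_1}{u_3}=\cG_1-y\cN\;,\qquad
\frac{\rho^2\dot u_2}{u_3}=\frac{y\cN}{\delta}\;,\qquad
\frac{\rho^2\dot u_3}{u_3}=-\frac{\mu y\cN}{\delta}-\cG_3\;.
\label{eq:udot}
\end{equation}
From Eq.\ (\ref{eq:xi}),
\begin{equation}
2\rho u_3\dot\rho=(1-\rho^2)\dot u_3-\dot u_1\;,\qquad
\rho^2u_3\dot\delta=\mu\dot u_3-\dot u_2+\delta\,\dot u_1\;,\qquad
\dot y=y^2\dot\delta/\delta\;.
\end{equation}
Combining these and using $1+\mu^2+\delta^2=2(1-\mu\delta)$ gives the following.

\medskip
\noindent{\bf Result 3.} {\it In terms of a time variable $\eta$ defined by the first equation below, adiabatic inspiral obeys}
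\begin{align}
\frac{dt}{d\eta}&=\frac{\rho^4\delta^2}{y^3}\;,\qquad\qquad
\frac{dx}{d\eta}=\frac{\rho^4\delta^2}{y^3}\,\dot x\;,\label{eq:teta}\\
\frac{d\rho}{d\eta}&=\frac{\rho\,\delta}{2y^3}\Bigl[\delta\,(y\cN-\cG_1)-(1-\rho^2)(\mu y\cN+\delta\cG_3)\Bigr]\;,\label{eq:rhoeta}\\
\frac{dy}{d\eta}&=-2(1-\mu\delta)\,\cN+\frac\delta y\,(\delta\cG_1-\mu\cG_3)\;.\label{eq:yeta}
\end{align}
{\it For band-limited rates and $x\ne0$, every right-hand side is smooth on the box (\ref{eq:box}).}
\medskip

Smoothness holds because $\delta/y^n$ is smooth for every $n$. The orbital phases advance at the rates $(\Upsilon_{r,\theta,\phi}/\Gamma)\,dt/d\eta$, which are smooth as well.

Three limits connect these equations with known results.

\begin{enumerate}
\item {\it Spherical orbits.} On the faces $\rho=0$ and $y=1$, Eq.\ (\ref{eq:faces}) reads $y\cN=\cG_1\overline C$. At $y=1$ we have $\overline C=1/2$, so $dy/d\eta=0$. Spherical orbits stay spherical, as shown in Ref.\ \cite{ko}.

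\item {\it The ISSO.} At $\rho=0$ we have $\cG_1=\cG_3\equiv\cG$, which does not depend on $y$, and
\begin{equation}
\frac{dy}{d\eta}=-\frac{\cG}{\mu y}\left[2(1-\mu\delta)\frac{\EE}{\EK}-\delta(1+\delta)\right]\;.
\end{equation}
Apart from the factor $\cG$, this passage from nearly spherical to zoom-whirl motion is the same for all spins and inclinations. Near $\rho=\mu=0$ the system linearizes to $d\rho/d\eta=-3\cG\rho/4$ and $d\mu/d\eta=15\cG\mu/8$. Hence $e\propto\rho^2\mu\propto\rho^{-1/2}$, which for $a=0$ is the law $e\propto(p-6)^{-1/4}$ of Ref.\ \cite{akop}.

\item {\it The eccentric LSO.} At $y=0$ we have $dy/d\eta=-2\cN$. Where $\cN>0$, the inspiral reaches this face transversally at finite $\eta$, at some time $t_*$. We can then use $y$ as the parameter along it. The derivative $dt/dy$ is $\delta^2/y^3$ times a smooth function of $y$, and repeated integration by parts gives
\begin{equation}
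t_*-t\sim\frac{\rho_*^4}{4\cN_*}\,\frac{\delta^2}{y}\left(1+c_1y+c_2y^2+\cdots\right)
\end{equation}
as an asymptotic series to all orders. Stars denote values at the endpoint. The leading term, $\delta^2\ln(1/\delta)$, is the behavior whose inversion gives the Lambert function found for Schwarzschild in Ref.\ \cite{lc}.
\end{enumerate}

The condition $\cN>0$ can be checked at small eccentricity. Since $\overline C/y\to2$, we have $\cN=2\cG$ at $\rho=y=0$. For equatorial inspiral, Eq.\ (\ref{eq:mod}) and $\dot R(r_2)=0$ give $\partial_r\dot R=4rh\Sigma\dot E$ at the ISSO. So $\cG>0$ exactly when the orbit loses energy. In that case $\cN>0$ on an open part of the LSO, by continuity.

\subsection{Inspiral in the earlier parameters}

Consider a point of the LSO with $e>0$ and $\cN\ne0$, and approach it at fixed $(e,x)$. By Result 1, both $(E,L_z,Q)$ and $(p,e,x)$ differ from their limits by $O(\delta)$. On the other hand, $G(u_2)=\rho^2\mu y\cN$ is a linear combination of $(\dot E,\dot L_z,\dot Q)$ with coefficients analytic in $(\xi_1,\xi_2,x)$. At least one of the three rates, call it $\mathcal F$, must therefore behave as
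\begin{equation}
\mathcal F=\mathcal F_*+\frac{\mathcal F_1}{\ln(1/\delta)}+O(y^2)\;,\qquad\mathcal F_1\ne0\;.
\label{eq:log}
\end{equation}
The evolution equations for $(E,L_z,Q)$ are thus continuous at this point, but they are not H\"older continuous with any exponent. Dividing the rates by nonvanishing analytic functions, such as their weak-field forms, does not change this.

Reference \cite{hughes2024} also multiplied $\dot p$ and $\dot e$ by $p-p_{\rm LSO}$, on the hypothesis that the Schwarzschild scaling of the Jacobian holds for Kerr. Equations (\ref{eq:plso}) and (\ref{eq:udot}) confirm that these products are bounded. However, $(p-p_{\rm LSO})\dot p$ is a nonzero multiple of $y\cN$ up to terms of order $\delta$, so it also has the form (\ref{eq:log}).

This limits what interpolation can achieve. Take a grid cell $0\le p-p_{\rm LSO}\le H$, and form the fourth difference of $\mathcal F$ at five equally spaced points spanning it. The weights are $(1,-4,6,-4,1)$, so the result is $-\mathcal F_1[1+o(1)]/\ln(1/H)$. The same difference vanishes for any cubic. Hence, on this cell,
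\begin{equation}
\max\bigl|\mathcal F-{\rm cubic}\bigr|\ge\frac{|\mathcal F_1|\,[1+o(1)]}{16\ln(1/H)}\;.
\end{equation}
By contrast, the data have bounded fourth derivatives in $(\rho,y,x)$. Standard cubic splines on a uniform grid of spacing $H$ in these parameters have error $O(H^4)$. This holds on any closed sub-box with $\rho<1$ and $x\ne0$, including those that contain the LSO and the ISSO.

\section{Conclusions}
\label{sec:conc}

Adiabatic inspiral has two singularities at the last stable orbit. One comes from the merging of turning points, and is avoided by evolving $(E,L_z,Q)$ \cite{hughes2024}. The other comes from the diverging radial period, and it remains in those variables. The parameters $(\rho,y,x)$ and the time $\eta$ remove both. The parameters follow in closed form from the integrals of motion, convert back through the single equation (\ref{eq:scale}), and cover the same box at every subextremal spin. An inspiral can be computed from four smooth tables, $\cN$, $\cG_1$, $\cG_3$, and $\dot x$, without locating the LSO or leaving a gap next to it.

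Result 1 holds for all stable and marginally stable bound orbits. The smoothness statements in Results 2 and 3 exclude exactly polar orbits, where $\phi$ is singular, and those about backreaction concern band-limited rates. We have not proved that the bounds are uniform as the band limit is removed. That would require estimates at large $l$, at large $|\omega|$, and near the two excluded frequencies. Tail effects near $\omega=0$ may limit the complete flux to finitely many derivatives.

Our results concern the adiabatic equations. At finite mass ratio, these must still be matched to a model of the transition to plunge \cite{barack2}. We have also established orders of convergence without computing their coefficients, and we report no numerical tests. The gain on grids of practical size remains to be measured.

\end{document}
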